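\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\append}{{}^\frown}
\newcommand{\UN}{\mathcal{UN}}
\newcommand{\UM}{\mathcal{UM}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\seq}[1]{\langle#1\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
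\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}

\title{A proper forcing that turns category into measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct in $\ZFC$ a proper forcing of size continuum that adds an atomless Borel probability measure whose null sets, among the sets of the ground model, are exactly the meager sets. In the extension, a ground model set is universally null if and only if it is universally meager. Hence every set that is not universally meager can be made non-universally-null by forcing. This answers a question of Larson in full and proves a conjecture of Goto. We also show that a set which remains universally measurable in this extension has the Baire property. Under $\diamondsuit$, any given set that is not universally meager can be made non-universally-null by a ccc forcing.
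\end{abstract}

\section{Introduction}

A set $X\subseteq2^\omega$ is \emph{universally null} if every atomless finite Borel measure gives it outer measure zero. Its category counterpart is a \emph{universally meager} set, one whose image under every Borel automorphism of $2^\omega$ is meager; see Zakrzewski \cite{Zak} for equivalent definitions. We denote the two $\sigma$-ideals by $\UN$ and $\UM$. Under $\CH$ they are incomparable, since Luzin sets lie in $\UN\setminus\UM$ and Sierpi\'nski sets lie in $\UM\setminus\UN$.

A forcing extension has new measures, and one of them might give positive outer measure to an old universally null set. This does not happen for random forcing, by an averaging argument. Goto \cite[Corollary~2.5]{Goto} proved that it does not happen for countable support iterations of Miller forcing of length at most $\omega_2$. Larson \cite[p.~24]{Lar} asked whether a set in $\UN\setminus\UM$ can be made non-universally-null by forcing, both in some instance and in general. (We follow the account of this question in \cite[Section~4]{Goto}.)

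Goto \cite[Theorem~4.1]{Goto} found one instance, using work of Veli\v{c}kovi\'c and Woodin \cite{VW}. His set lives in a particular Cohen extension of $L$, and the forcing that destroys it preserves $\omega_1$ but collapses $\aleph_2$ and $\aleph_3$. He conjectured that, under $\CH$, some proper forcing of size $\aleph_1$ destroys some universally null set \cite[Conjecture~4.3]{Goto}.

We show that, over any ground model, a single proper forcing destroys all the sets in Larson's question. We also determine exactly which old sets are universally null afterwards.

\begin{thm*}[Theorems~\ref{thm:measure} and~\ref{thm:main}]
There is a proper forcing $\P$ of cardinality $\mathfrak c$, adding an atomless Borel probability measure $\mu$ on $2^\omega$, such that the following hold for every $\P$-generic $G$ and every $X\subseteq2^\omega$ in $V$.
\begin{enumerate}
\item $\mu^*(X)=0$ if and only if $X$ is meager in $V$.
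\item $X$ is universally null in $V[G]$ if and only if it is universally meager in $V$, if and only if it is universally meager in $V[G]$.
\end{enumerate}
\end{thm*}

In particular, $V[G]$ has a homeomorphism $h$ of $[0,1]$ such that an old set $X$ is meager exactly when $h[X]$ is Lebesgue null. Larson's question and Goto's conjecture both have positive answers (Corollary~\ref{cor:larson}). Moreover, a set that is universally null in all forcing extensions is universally meager in all of them.

There is a parallel result for measurability. Following Larson and Shelah \cite{LS}, call $X$ \emph{universally categorical} if its preimage under every Borel map $2^\omega\to2^\omega$ has the Baire property.

\begin{thm*}[Theorem~\ref{thm:measurable}]
A set $X\subseteq2^\omega$ in $V$ is universally categorical in $V$ if and only if, for every finite Borel measure $\nu$ in $V[G]$, it is the trace on $2^\omega\cap V$ of a $\nu$-measurable set.
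\end{thm*}

Mauldin, Preiss and von Weizs\"acker asked whether all universally measurable sets can have the Baire property; see \cite[Question~4.1]{LNS}. The theorem shows that no set without the Baire property is universally measurable in a way that is absolute for proper forcing. For example, every provably universally measurable $\Sigma^1_2$ set provably has the Baire property (Corollary~\ref{cor:sigma12}). The theorem of Bartoszy\'nski \cite{Bar} and Raisonnier--Stern \cite{RS} derives category from measure for the class of all $\boldsymbol\Sigma^1_2$ sets, whereas our statement concerns one set at a time.

The conditions of $\P$ are Borel sets of measures. We require that every finite power of the generic measure vanish on the old meager sets. This requirement survives conditioning on a typical point (Lemma~\ref{lem:fiber}), which lets us force old reals into any given set of positive measure. To control all the other new measures, we prove a dichotomy by means of a closed game (Lemma~\ref{lem:dichotomy}).

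We rely on the results of Solecki \cite{Sol} and Zapletal \cite{Zap} on $\sigma$-ideals generated by closed sets. The dichotomy was suggested by Shelah's theorem that, among suitably definable forcings, only Cohen forcing commutes with Cohen forcing \cite{She04}; we give a direct proof of the form we need. Our ccc construction follows the pattern of Shelah's oracle-cc constructions \cite[Chapter~IV]{She98}. Burke and Miller \cite{BM} earlier used forcing to make sets nonnull for a new singular measure, starting from sets that were already Lebesgue nonnull.

Section~\ref{sec:forcing} defines $\P$, and Sections~\ref{sec:measure} and~\ref{sec:un} prove the theorems above. Section~\ref{sec:ccc} gives the ccc version. Section~\ref{sec:limits} shows that measure and category cannot be exchanged in these results, and Section~\ref{sec:discussion} collects some questions.

\section{The forcing}\label{sec:forcing}

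Let $\Prob$ be the compact metrizable space of Borel probability measures on $2^\omega$. The measures of full support form a dense $G_\delta$ set $\Omega\subseteq\Prob$. For compact metrizable $Z$, let $\Comp(Z)$ be the hyperspace of its compact subsets. The sections of $D\subseteq Y\times Z$ are written $D_y$ and $D^z$. Standard theorems of descriptive set theory are quoted from \cite{Kec}.

In an extension, old Borel sets and Borel maps are evaluated from their codes. An arbitrary old set $X$ keeps the same elements. We put $R=2^\omega\cap V$.

For $n\geq1$, a closed nowhere dense set $S\subseteq(2^\omega)^n$, and $\varepsilon>0$, put
\[
F(S,\varepsilon)=\{\nu\in\Prob:\nu^n(S)\geq\varepsilon\},
\]
where $\nu^n$ is the product measure. Let $\calF$ be the family of all these sets, and let $\calK$ be the $\sigma$-ideal that it generates.

\begin{defi}
The forcing $\P$ consists of the Borel subsets of $\Omega$ that are not in $\calK$, ordered by inclusion.
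\end{defi}

The function $(\nu,S)\mapsto\nu^n(S)$ on $\Prob\times\Comp((2^\omega)^n)$ is upper semicontinuous. Indeed, it is the infimum over $k$ of the measure of the union of the level-$k$ cylinders meeting $S$. So the members of $\calF$ are closed.

\begin{lem}\label{lem:nwd}
Every member of $\calF$ is nowhere dense. Hence $\Omega\in\P$.
\end{lem}
\begin{proof}
Fix $F(S,\varepsilon)$ and a nonempty open set $U\subseteq\Prob$. For $\bar x\in(2^\omega)^L$, put $e(\bar x)=\frac1L\sum_{i<L}\delta_{x_i}$. For all large $L$, the open set $e^{-1}[U]$ is nonempty. The set of $\bar x$ such that $(x_{i_1},\dots,x_{i_n})\notin S$ for all pairwise distinct $i_1,\dots,i_n$ is dense and open. For $\bar x$ in both sets, $e(\bar x)^n(S)\leq n^2/L$. If $L>n^2/\varepsilon$, then $e(\bar x)\in U\setminus F(S,\varepsilon)$.
\end{proof}

The next fact holds for every $\sigma$-ideal generated by closed subsets of a Polish space. Item (1) is from \cite{Sol}. For the others, see \cite[Propositions~2.1.2 and~2.3.1, Theorem~4.1.2]{Zap}.

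\begin{fact}\label{fact:ideal}
\begin{enumerate}
\item Every condition contains a $G_\delta$ condition.
\item $\P$ is proper. It adds a point $\mu$ such that an old Borel set $A\subseteq\Omega$ belongs to the generic filter if and only if $\mu\in A$.
\item If $\dot z$ names a point of a Polish space, then every condition has an extension $A$ with a Borel map $y\mapsto z_y$ on $A$ such that $A\forces\dot z=z_{\dot\mu}$.
\end{enumerate}
\end{fact}

Thus $\mu$ has full support and avoids every old member of $\calF$. So $\mu^n$ vanishes on every old meager Borel subset of $(2^\omega)^n$. Applying this to the diagonal of $(2^\omega)^2$ shows that $\mu$ is atomless.

\begin{defi}
Let $y\mapsto\nu_y$ be a continuous map from a nonempty Polish space $Y$ to $\Prob$. Write $\widehat F=\{y\in Y:\nu_y\in F\}$. The map is \emph{nondegenerate} if $\widehat F$ is nowhere dense for every $F\in\calF$. A \emph{nondegenerate condition} is a nonempty $G_\delta$ set $A\subseteq\Omega$ whose inclusion into $\Prob$ is nondegenerate.
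\end{defi}

For a nondegenerate map and a meager Borel set $S\subseteq(2^\omega)^n$, we have
\begin{equation}\label{eq:generic}
\nu_y^n(S)=0\quad\text{for comeager many }y\in Y.
\end{equation}
If $A$ is a nondegenerate condition, then every Borel set nonmeager in $A$ is a condition. Nondegenerate conditions are dense in $\P$: take a $G_\delta$ condition and remove its relatively open subsets that belong to $\calK$.

Suppose that $A$ forces $(\dot\mu,\dot z)$ to lie in an old Borel set $D$. By Fact~\ref{fact:ideal}(3), we can shrink $A$ so that $A\forces\dot z=z_{\dot\mu}$ for a Borel map $y\mapsto z_y$. The set of $y\in A$ with $(y,z_y)\notin D$ is then in $\calK$. We remove it and pass to a nondegenerate subcondition. We call this step \emph{reading $\dot z$ on a nondegenerate condition}.

\section{The generic measure}\label{sec:measure}

In this section we compute $\mu^*(X)$ for every old set $X$. All the work is in the following lemma, whose proof is the reason for including all finite powers in the definition of $\calF$.

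\begin{lem}\label{lem:fiber}
Let $y\mapsto\nu_y$ be a nondegenerate map on $Y$. Let $K\subseteq Y\times2^\omega$ be a Borel set with $\nu_y(K_y)>0$ for every $y\in Y$. Then there is a nonmeager Borel set $B\subseteq2^\omega$ such that, for every $x\in B$, the section $K^x$ is not covered by countably many sets $\widehat F$ with $F\in\calF$.
\end{lem}
\begin{proof}
Call a Borel set $D\subseteq Y\times2^\omega$ \emph{negligible} if $\nu_y(D_y)=0$ for comeager many $y$. The negligible sets form a $\sigma$-ideal that does not contain $K$. By \eqref{eq:generic} and Fubini's theorem, the following sets are negligible:
\begin{enumerate}
\item[(a)] $Y\times M$, for every meager Borel set $M\subseteq2^\omega$;
\item[(b)] $\{(y,x):\nu_y^n(S_x)>0\}$, for every meager Borel set $S\subseteq2^\omega\times(2^\omega)^n$.
\end{enumerate}

Give $K$ a Polish topology that refines the product topology and has the same Borel sets \cite[13.1]{Kec}. Remove all its negligible open subsets, and let $Z$ be what remains. Then $Z$ is a nonempty Polish space with no nonempty negligible open subset. By (a), the projection of $Z$ to $2^\omega$ is a nonmeager analytic set.

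Fix a countable base $\{U_i:i\in\omega\}$ for $Z$, and put
\[
E_i(x)=\overline{\{\nu_y:(y,x)\in U_i\}}\in\Comp(\Prob).
\]

\begin{claim}
For each $i$, the set of $x$ such that $E_i(x)$ is nonempty and contained in a member of $\calF$ is meager.
\end{claim}
\begin{proof}
For open $O\subseteq\Prob$, the set $\{x:E_i(x)\cap O\neq\varnothing\}$ is analytic. Hence $E_i$ is Baire measurable, and so it is continuous on a dense $G_\delta$ set $H$. Fix $n\geq1$ and a rational $\varepsilon>0$. By the semicontinuity noted before Lemma~\ref{lem:nwd}, the set
\[
T=\{(x,S)\in H\times\Comp((2^\omega)^n):S\text{ is nowhere dense and }\varnothing\neq E_i(x)\subseteq F(S,\varepsilon)\}
\]
is Borel. It suffices to show that its projection to $H$ is meager.

Suppose otherwise. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, $T$ has a Baire measurable uniformization. So there are $s\in2^{<\omega}$, a Borel set $B_0\subseteq[s]$ comeager in $[s]$, and a Borel map $x\mapsto S_x$ on $B_0$ with $(x,S_x)\in T$. The Borel set
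\[
S=\{(x,u):x\in B_0,\ u\in S_x\}
\]
is meager by the Kuratowski--Ulam theorem.

If $(y,x)\in U_i$ and $x\in B_0$, then $\nu_y^n(S_x)\geq\varepsilon$. Thus $U_i\cap(Y\times B_0)$ is negligible by (b). By (a), so is $U_i\cap(Y\times[s])$. The latter set is open in $Z$, and it is nonempty because $E_i(x)\neq\varnothing$ for $x\in B_0$. This is a contradiction.
\end{proof}

Let $B$ be a nonmeager Borel subset of the projection of $Z$ that avoids the meager sets in the claim. Fix $x\in B$. Then $Z\cap(Y\times\{x\})$ is a nonempty closed subspace of $Z$. For $F\in\calF$, the trace of $\widehat F\times\{x\}$ on this subspace is closed, and it has empty interior by the choice of $x$. By the Baire category theorem, countably many such sets cannot cover the subspace. Since $Z\subseteq K$, the lemma follows.
\end{proof}

For $X\subseteq2^\omega$, let $U(X)$ be the union of those $[s]$ for which $X\cap[t]$ is nonmeager whenever $t\supseteq s$. The set $X\setminus U(X)$ is meager, and $X$ meets every nonmeager Borel subset of $U(X)$.

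\begin{thm}\label{thm:measure}
Let $G$ be $\P$-generic over $V$. For every $X\subseteq2^\omega$ in $V$, with $U(X)$ computed in $V$,
\[
\mu^*(X)=\mu(U(X)).
\]
Consequently:
\begin{enumerate}
\item $\mu^*(X)=0$ if and only if $X$ is meager in $V$.
\item $X=R\cap B$ for some $\mu$-measurable set $B$ if and only if $X$ has the Baire property in $V$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $U=U(X)$. Since $\mu$ vanishes on old meager sets, $\mu^*(X)\leq\mu(U)$. Suppose that a condition $A$ forces strict inequality. Then there is a name $\dot K$ for a compact set such that
\[
A\forces\dot K\subseteq U,\quad\dot\mu(\dot K)>0,\quad\dot K\cap X=\varnothing.
\]
Read $\dot K$ on a nondegenerate condition, which we again call $A$. We obtain a Borel set $K\subseteq A\times U$ such that $A\forces\dot K=K_{\dot\mu}$ and each measure $y\in A$ gives $K_y$ positive measure.

Apply Lemma~\ref{lem:fiber} to the inclusion of $A$ into $\Prob$. The resulting nonmeager Borel set is contained in $U$, so it contains some $x\in X$. Then $K^x$ is a condition below $A$ that forces $x\in\dot K$. This contradiction proves the formula.

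Since $\mu$ has full support, (1) follows. If $X$ has the Baire property, then it differs from an old open set by a $\mu$-null subset of $R$, so it is the trace of a $\mu$-measurable set. If not, then some $[s]$ is contained in $U(X)\cap U(R\setminus X)$. Both $X\cap[s]$ and $(R\setminus X)\cap[s]$ then have outer measure $\mu([s])>0$. No $\mu$-measurable set can separate them, which proves (2).
\end{proof}

\begin{rmk}
Push $\mu$ forward to $[0,1]$ by binary expansion, and let $h$ be the distribution function of the resulting measure. Then $h$ is an increasing homeomorphism of $[0,1]$. By Theorem~\ref{thm:measure}, an old set $X\subseteq[0,1]$ is meager in $V$ if and only if $h[X]$ is Lebesgue null in $V[G]$.
\end{rmk}

\section{Universally null sets in the extension}\label{sec:un}

We now consider all the measures in $V[G]$. The main point is that any atomless measure carried by the old reals is controlled by an old copy of the meager ideal.

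\subsection{Lemmas}

A \emph{category ideal} is a $\sigma$-ideal of Borel sets of the form $\{B:f^{-1}[B]\text{ is meager}\}$, where $f$ is a Borel automorphism of $2^\omega$. Thus a set is universally meager if and only if every category ideal has a member containing it. The next lemma is known; compare \cite{Zak}.

\begin{lem}\label{lem:category}
\begin{enumerate}
\item Let $J$ be a proper $\sigma$-ideal of Borel subsets of $2^\omega$ containing the singletons. If the algebra of Borel sets modulo $J$ has a countable dense subset, then $J$ is a category ideal.
\item Let $\Phi$ be a Borel map from a nonmeager Borel subset of a Polish space to $2^\omega$. If its fibers are meager, then $\{B:\Phi^{-1}[B]\text{ is meager}\}$ is a category ideal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The quotient is complete and atomless and has a countable dense subset, so it is isomorphic to the category algebra of $2^\omega$. By Sikorski's theorem \cite[15.10]{Kec}, the isomorphism is induced by a Borel bijection from a comeager Borel set onto the complement of a member of $J$. Delete a nowhere dense perfect set from its domain. Both complements are now uncountable, so the bijection extends to a Borel automorphism.

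(2) The quotient is isomorphic to a $\sigma$-subalgebra of the category algebra of the domain of $\Phi$. By the ccc, this is a complete subalgebra. Project a countable dense subset of the larger algebra onto it, and apply (1).
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $Y$ be a nonempty Polish space, and let $y\mapsto\nu_y$ be a Borel map from $Y$ to the atomless members of $\Prob$. Put
\[
J=\{B\subseteq2^\omega\text{ Borel}:\nu_y(B)=0\text{ for comeager many }y\}.
\]
At least one of the following holds.
\begin{enumerate}
\item[(i)] $J$ is a category ideal.
\item[(ii)] There are $\varepsilon>0$, a nonmeager Borel set $Y'\subseteq Y$, and Borel sets $C_t$ for nonempty $t\in\omega^{<\omega}$, such that for all $t\in\omega^{<\omega}$ and $y\in Y'$,
\[
\bigcup_{i\in\omega}C_{t\append i}=2^\omega,
\qquad
\nu_y\Bigl(\bigcup_{1\leq k\leq|t|}C_{t\restrict k}\Bigr)\leq1-\varepsilon.
\]
\end{enumerate}
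\end{lem}
\begin{proof}
Clearly $J$ is a proper $\sigma$-ideal containing the singletons. Call the Borel sets outside $J$ \emph{positive}. Let $(O,\varepsilon)$ range over the pairs consisting of a nonempty member of a countable base of $Y$ and a rational in $(0,1)$. Every positive set $B$ has such a pair with
\begin{equation}\label{eq:witness}
\nu_y(B)\geq\varepsilon\quad\text{for comeager many }y\in O.
\end{equation}
At most $1/\varepsilon$ disjoint sets satisfy \eqref{eq:witness} for the same pair, so $J$ is ccc.

Consider the following game $\Gamma(O,\varepsilon)$. In round $k$, Player I plays a positive set $B_k$, and Player II answers with a positive set $B'_k\subseteq B_k$. Player II wins if, for every $k$,
\[
\nu_y(B'_0\cup\dots\cup B'_k)\leq1-\varepsilon\quad\text{for comeager many }y\in O.
\]
The game is closed for II, so it is determined \cite[20.1]{Kec}.

\emph{Case 1: II has a winning strategy in some $\Gamma(O,\varepsilon)$.}
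We construct positions $p_t$, for $t\in\omega^{<\omega}$, that follow this strategy. Let $p_\varnothing$ be the empty position. Given $p_t$, every positive set contains one of the strategy's possible next answers. By the ccc, countably many of these answers cover $2^\omega$ modulo $J$. List them as $C_{t\append i}$ for $i\in\omega$, and let $p_{t\append i}$ be the corresponding positions.

When the recursion is complete, add to each $C_{t\append0}$ the part of $2^\omega$ not covered by the sets $C_{t\append i}$. This part belongs to $J$. Since the strategy is winning, each of the countably many inequalities in (ii) holds for comeager many $y\in O$. Let $Y'$ be the set of $y\in O$ satisfying all of them.

\emph{Case 2: I has a winning strategy $\sigma_{O,\varepsilon}$ in every $\Gamma(O,\varepsilon)$.}
Choose a countable algebra $\calA$ of Borel sets that contains the clopen sets and is closed under these strategies. Thus the strategies play members of $\calA$ as long as II does. Let $\mathcal B$ be the family of Borel sets that are equal modulo $J$ to a union of members of $\calA$. It contains the clopen sets and is closed under countable unions. We show that it is closed under complements.

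Let $U$ be a union of members of $\calA$, and put
\[
U'=\bigcup\{a\in\calA:a\cap U\in J\},\qquad H=2^\omega\setminus(U\cup U').
\]
Since $U\cap U'\in J$, it suffices to prove $H\in J$.

Every positive $a\in\calA$ contains a positive $a'\in\calA$ disjoint from $H$. Indeed, if $a\cap U\in J$, take $a'=a$. Otherwise some $b\in\calA$ with $b\subseteq U$ has positive intersection with $a$, and we take $a'=a\cap b$. Suppose that $H$ is positive, and choose $(O,\varepsilon)$ satisfying \eqref{eq:witness} for $H$. By always answering $a$ with $a'$, Player II avoids $H$ and defeats $\sigma_{O,\varepsilon}$. This is impossible, so $H\in J$.

Hence $\mathcal B$ contains all Borel sets. The positive members of $\calA$ are therefore dense modulo $J$, and Lemma~\ref{lem:category}(1) gives (i).
\end{proof}

\begin{lem}\label{lem:control}
Suppose that $A\in\P$ forces that $\dot\nu$ is an atomless probability measure with $\dot\nu^*(R)=1$. Then there is a category ideal $J$ in $V$ such that, for every $B\in J$, some extension of $A$ forces $\dot\nu(B)=0$.
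\end{lem}
\begin{proof}
Read $\dot\nu$ on a nondegenerate condition, again called $A$. This gives a Borel map $y\mapsto\nu_y$ from $A$ to the atomless measures. Apply Lemma~\ref{lem:dichotomy} with $Y=A$. If (i) holds, then $J$ is as required: for $B\in J$, the set $\{y\in A:\nu_y(B)=0\}$ is comeager in $A$ and hence is a condition.

Suppose that (ii) holds. Then $Y'$ is a condition below $A$. Work in an extension whose generic filter contains $Y'$. Identify $\omega^\omega$ in the usual way with the set of binary sequences having infinitely many ones. This set is cocountable, so $\mu$ becomes a probability measure on $\omega^\omega$ that vanishes on old meager sets. Put
\[
T=\Bigl\{(x,z)\in2^\omega\times\omega^\omega:x\in\bigcup_{k\geq1}C_{z\restrict k}\Bigr\}.
\]
The inequalities in (ii) hold for $\nu=\nu_\mu$ by absoluteness. Thus $\nu(T^z)\leq1-\varepsilon$ for every $z$, and $(\nu\times\mu)(T)\leq1-\varepsilon$.

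For $x\in R$, however, $T_x$ is a dense open set coded in $V$, so $\mu(T_x)=1$. The Borel set $\{x:\mu(T_x)=1\}$ therefore contains $R$ and has $\nu$-measure one. This gives $(\nu\times\mu)(T)=1$, a contradiction.
\end{proof}

The first assertion of the next lemma is standard for ideals generated by closed sets.

\begin{lem}\label{lem:preserve}
$\P$ preserves nonmeager sets and universally meager sets.
\end{lem}
\begin{proof}
Let $X$ be nonmeager, and suppose that a condition forces $X$ into a meager $F_\sigma$ set. Read this set on a nondegenerate condition $A$. We obtain a Borel set $M\subseteq A\times2^\omega$ with meager sections $M_y$ such that $A\forces X\subseteq M_{\dot\mu}$. By the Kuratowski--Ulam theorem, $M^x$ is meager in $A$ for some $x\in X$. Then $A\setminus M^x$ forces $x\notin M_{\dot\mu}$, a contradiction.

For the second assertion, call $\varphi:2^{<\omega}\to2^{<\omega}$ \emph{splitting} if it is monotone and every string has two extensions with incompatible images. This is a Borel property. For such $\varphi$, the formula $\varphi^*(z)=\bigcup_k\varphi(z\restrict k)$ defines a map with nowhere dense fibers from a dense $G_\delta$ subset of $2^\omega$ to $2^\omega$.

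Every Borel automorphism $f$ agrees with some $\varphi^*$ on a comeager set. To see this, take a dense $G_\delta$ set $H$ on which $f$ is continuous. Let $\varphi(u)$ be the longest $t$ with $|t|\leq|u|$ and $f[H\cap[u]]\subseteq[t]$.

Now let $X\in\UM$, and suppose that some condition forces $X\notin\UM$. It then forces $(\dot\varphi^*)^{-1}[X]$ to be nonmeager for some name $\dot\varphi$ for a splitting map. Read $\dot\varphi$ on a nondegenerate condition $A$, obtaining splitting maps $\varphi_y$. By the Kuratowski--Ulam theorem, the Borel map $\Phi(y,z)=\varphi_y^*(z)$ has comeager domain in $A\times2^\omega$ and has meager fibers.

By Lemma~\ref{lem:category}(2), there is a Borel set $B\supseteq X$ such that $\Phi^{-1}[B]$ is covered by closed nowhere dense sets $N_k\subseteq A\times2^\omega$, $k\in\omega$. The set of $y\in A$ for which every $(N_k)_y$ is nowhere dense is Borel and comeager in $A$. It is a condition forcing $(\dot\varphi^*)^{-1}[B]$ to be meager, a contradiction.
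\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
Let $G$ be $\P$-generic over $V$. For $X\subseteq2^\omega$ in $V$, the following are equivalent.
\begin{enumerate}
\item $X$ is universally meager in $V$.
\item $X$ is universally meager in $V[G]$.
\item $X$ is universally null in $V[G]$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that (1) fails. Choose in $V$ a Borel automorphism $f$ such that $f^{-1}[X]$ is nonmeager. By absoluteness, $f$ is still a Borel automorphism in $V[G]$. Lemma~\ref{lem:preserve} shows that (2) fails. By Theorem~\ref{thm:measure}, the atomless measure $f_*\mu$ gives $X$ positive outer measure, so (3) fails too.

Suppose that (1) holds. Lemma~\ref{lem:preserve} gives (2). Assume that a condition $A$ forces some atomless finite measure to give $X$ positive outer measure. Restrict this measure to a Borel envelope of $X$ and normalize it. We obtain a name $\dot\nu$ for an atomless probability measure with $A\forces\dot\nu^*(X)=1$. Let $J$ be given by Lemma~\ref{lem:control}. By (1), some $B\in J$ contains $X$. An extension of $A$ forces $\dot\nu(B)=0$, a contradiction. Hence (3) holds.
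\end{proof}

Call a set \emph{absolutely universally null} if it is universally null in every set forcing extension. Define \emph{absolutely universally meager} in the same way.

\begin{cor}\label{cor:larson}
\begin{enumerate}
\item $\P$ forces $X\notin\UN$ for every ground model set $X\notin\UM$.
\item Under $\CH$, there is a universally null set that is destroyed by a proper forcing of cardinality $\aleph_1$.
\item Every absolutely universally null set is absolutely universally meager.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) is part of Theorem~\ref{thm:main}. Under $\CH$ we have $|\P|=\aleph_1$, and there is a Luzin set. Such a set is universally null and nonmeager, which gives (2). For (3), if $X\notin\UM$ in some extension, apply (1) in that extension.
\end{proof}

\begin{thm}\label{thm:measurable}
Let $G$ be $\P$-generic over $V$. For $X\subseteq2^\omega$ in $V$, the following are equivalent.
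\begin{enumerate}
\item $X$ is universally categorical in $V$.
\item For every finite Borel measure $\nu$ in $V[G]$, there is a $\nu$-measurable set $B$ with $R\cap B=X$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (2), and let $f:2^\omega\to2^\omega$ be a Borel map in $V$. Choose $B$ for $\nu=f_*\mu$. Then $f^{-1}[B]$ is $\mu$-measurable, and its trace on $R$ is the set $f^{-1}[X]$ of $V$. Theorem~\ref{thm:measure}(2) shows that this set has the Baire property in $V$.

Assume (1), and fix $\nu$ in $V[G]$. Let $\nu_0$ be its atomless part, and note that $\nu_0$-null sets are $\nu$-measurable. Let $H\supseteq R$ be a Borel $\nu_0$-envelope of $R$. If $\nu_0(H)=0$, take $B=X$. Otherwise the normalized restriction $\nu_1$ of $\nu_0$ to $H$ satisfies $\nu_1^*(R)=1$.

By (1), for each category ideal $J$ of $V$ there are a Borel set $B_0$ and a set $B_1\in J$ with $X\mathbin\triangle B_0\subseteq B_1$. Lemma~\ref{lem:control} and genericity therefore give old Borel sets $B_0,B_1$ such that
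\[
X\mathbin\triangle(B_0\cap R)\subseteq B_1,\qquad\nu_1(B_1)=0.
\]
The set $X\cap B_1\subseteq H\cap B_1$ is $\nu_0$-null. Hence $B=(B_0\setminus B_1)\cup(X\cap B_1)$ is $\nu$-measurable, and its trace on $R$ is $X$.
\end{proof}

\begin{cor}\label{cor:sigma12}
If $X$ is the trace on $R$ of a universally measurable set in $V[G]$, then $X$ has the Baire property in $V$. In particular, let $\psi$ be a $\Sigma^1_2$ formula. If $\ZFC$ proves that $\{x:\psi(x)\}$ is universally measurable, then $\ZFC$ proves that this set is universally categorical.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:measurable}. For the second assertion, Shoenfield absoluteness shows that the set defined by $\psi$ in $V$ is the trace on $R$ of the set defined by $\psi$ in $V[G]$.
\end{proof}

\section{A ccc forcing under \texorpdfstring{$\diamondsuit$}{diamond}}\label{sec:ccc}

For a single set $X$, Lemma~\ref{lem:fiber} can also serve as the successor step of a construction of length $\omega_1$. This yields a ccc forcing.

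Fix a compatible metric on $\Prob$. A \emph{system} is a poset $Q$ together with nonempty compact sets $O_q\subseteq\Prob$, for $q\in Q$, such that:
\begin{itemize}
\item $r\leq q$ implies $O_r\subseteq O_q$;
\item for all $\delta>0$ and $F\in\calF$, the set $\{q:\diam O_q<\delta,\ O_q\cap F=\varnothing\}$ is dense.
\end{itemize}
By Lemma~\ref{lem:nwd}, the nonempty members of a countable base of $\Prob$, with their closures, form a system. A system $Q'$ \emph{extends} $Q$ if $Q$ is a suborder with the same sets $O_q$, and incompatible elements of $Q$ remain incompatible. The union of a chain of systems extends each of them.

A \emph{test} for $Q$ is a sequence $\seq{D_n,c_n:n\in\omega}$ in which $D_n$ is a maximal antichain and $c_n$ maps $D_n$ to the clopen subsets of $2^\omega$, such that:
\begin{itemize}
\item $\nu(c_n(r))\leq1/2$ for all $r\in D_n$ and $\nu\in O_r$;
\item $c_n(r)\subseteq c_{n+1}(s)$ whenever $r\in D_n$ and $s\in D_{n+1}$ are compatible.
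\end{itemize}

\begin{lem}\label{lem:step}
Suppose that $X$ meets every nonmeager Borel set. Let $Q$ be a countable system, $q\in Q$, and $\calD$ a countable family of maximal antichains of $Q$. Let $\seq{D_n,c_n:n\in\omega}$ be a test with every $D_n\in\calD$. Then there are $x\in X$, a countable system $Q'$ extending $Q$, and $q'\leq q$ in $Q'$ such that:
\begin{enumerate}
\item every member of $\calD$ is a maximal antichain of $Q'$;
\item for every $n$, the condition $q'$ is incompatible with each $r\in D_n$ for which $x\in c_n(r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the set of filters $y$ on $Q$ with the following properties: $y$ contains $q$; it meets every member of $\calD$; it contains conditions $r$ with $\diam O_r$ arbitrarily small; and, for each $r\in Q$, it contains either $r$ or a condition incompatible with $r$. Then $Y$ is a $G_\delta$ subset of $2^Q$. The sets $[r]=\{y\in Y:r\in y\}$, for $r\leq q$, are nonempty and form a base.

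Let $\nu_y$ be the unique point of $\bigcap_{r\in y}O_r$. This map is continuous, and it is nondegenerate because $Q$ is a system. Let $r_n(y)$ be the unique member of $y\cap D_n$, and put
\[
K=\{(y,x):x\notin c_n(r_n(y))\text{ for all }n\}.
\]
Then $K$ is closed and $\nu_y(K_y)\geq1/2$ for all $y$. By Lemma~\ref{lem:fiber}, there is $x\in X$ such that $K^x$ is not covered by countably many sets $\widehat F$. Remove from $K^x$ its relatively open subsets that are so covered. We obtain a nonempty closed set $Z\subseteq K^x$ in which every $\widehat F\cap Z$ is nowhere dense.

Form $Q'$ by adding a new element $r^*$ for each $r\in Q$ with $[r]\cap Z\neq\varnothing$, and put $O_{r^*}=O_r$. Declare that $r^*\leq s^*$ if and only if $r\leq s$, and that $r^*\leq s$ if and only if $r\leq s$. No old element lies below a new one. Since $r^*\leq s$ implies $r\leq s$, incompatibility in $Q$ is preserved.

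Fix a new element $r^*$, a number $\delta>0$, and $F\in\calF$. Choose $y\in[r]\cap Z$ with $\nu_y\notin F$. Some $s\in y$ below $r$ satisfies $\diam O_s<\delta$ and $O_s\cap F=\varnothing$. Then $s^*\leq r^*$, so $Q'$ is a system. Similarly, for $D\in\calD$, some $s\in y$ lies below both $r$ and a member of $D$. Then $s^*$ witnesses that $r^*$ is compatible with that member. This proves (1).

Put $q'=q^*$. If $q'$ is compatible with $r\in D_n$, then a common extension has the form $s^*$ with $s\leq r$. So some $y\in Z$ contains $r$. As $Z\subseteq K^x$, we get $x\notin c_n(r)$, which proves (2).
\end{proof}

\begin{thm}\label{thm:ccc}
Assume $\diamondsuit$. For every $X\notin\UM$, there is a ccc forcing of cardinality at most $\aleph_1$ that forces $X\notin\UN$.
\end{thm}
\begin{proof}
In any extension, $\UN$ is a $\sigma$-ideal invariant under Borel automorphisms. We may therefore replace $X$ by a nonmeager image, and then by the union of the translates of this image by the eventually zero sequences. So assume that $X$ meets every nonmeager Borel set.

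Fix a $\diamondsuit$-sequence $\seq{S_\alpha:\alpha<\omega_1}$. Consider the pairs $(q,\seq{D_n,c_n:n\in\omega})$ in which $q\in\omega_1$, each $D_n$ is a countable subset of $\omega_1$, and $c_n$ maps $D_n$ to the clopen sets. By $\CH$, we can list them in order type $\omega_1$ so that each appears cofinally often.

We build a continuous chain $\seq{Q_\alpha:\alpha<\omega_1}$ of countable systems whose underlying sets are subsets of $\omega_1$. Put
\[
\calD_\alpha=\{S_\beta:\beta\leq\alpha\text{ and }S_\beta\text{ is a maximal antichain of }Q_\beta\}.
\]
Suppose that the $\alpha$th pair consists of an element of $Q_\alpha$ and a test for $Q_\alpha$ whose antichains belong to $\calD_\alpha$. Then we obtain $Q_{\alpha+1}$ from Lemma~\ref{lem:step}. Otherwise let $Q_{\alpha+1}=Q_\alpha$. By induction, each member of $\calD_\alpha$ is a maximal antichain of every later system, and hence of $Q=\bigcup_\alpha Q_\alpha$.

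Let $D$ be a maximal antichain of $Q$. For club many $\alpha$, we have $Q_\alpha=Q\cap\alpha$, and $D\cap\alpha$ is maximal in $Q_\alpha$. For one such $\alpha$, $D\cap\alpha=S_\alpha\in\calD_\alpha$. Then $S_\alpha$ is maximal in $Q$, so $D=S_\alpha$. Thus $Q$ is ccc, and each of its maximal antichains belongs to some $\calD_\alpha$.

Let $\dot\nu$ name the unique measure that lies in $O_r$ for every $r$ in the generic filter. It avoids all old members of $\calF$, so it is atomless. Suppose that $q\forces\dot\nu^*(X)=0$. Choose names $\dot c_n$ for an increasing sequence of clopen sets such that
\[
\forces\dot\nu(\dot c_n)<1/2,\qquad q\forces X\subseteq\bigcup_n\dot c_n.
\]
It is dense for $r$ to decide $\dot c_n$ to be some $c_n(r)$ and to satisfy $\nu(c_n(r))\leq1/2$ for all $\nu\in O_r$. Let $D_n$ be a maximal antichain of such conditions. Then $\seq{D_n,c_n:n\in\omega}$ is a test, and at some stage Lemma~\ref{lem:step} was applied to this test and $q$. The resulting $q'\leq q$ and $x\in X$ satisfy $q'\forces x\notin\bigcup_n\dot c_n$, a contradiction.
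\end{proof}

\section{Limits of the results}\label{sec:limits}

We first show that no forcing can play the role of $\P$ with measure and category exchanged, if there is a Sierpi\'nski set. The argument is the classical proof that such sets are $\lambda$-sets.

\begin{prop}\label{prop:sierpinski}
A Sierpi\'nski set $X$ of cardinality $\aleph_1$ is absolutely universally meager. Hence the converse of Corollary~\ref{cor:larson}(3) fails under $\CH$.
\end{prop}
\begin{proof}
If $\omega_1$ is collapsed, then $X$ becomes countable. Otherwise, each countable subset of $X$ in the extension is contained in an old countable subset of $X$, and hence in an old Lebesgue null $G_\delta$ set. The latter has countable intersection with $X$. So every countable subset of $X$ is relatively $G_\delta$.

In the extension, let $f$ be a Borel automorphism, continuous on a dense $G_\delta$ set $H$. A countable dense subset of $X'=H\cap f^{-1}[X]$ is relatively $G_\delta$ in $X'$, and its complement in $X'$ is therefore meager. Thus $f^{-1}[X]$ is meager.
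\end{proof}

The next observation shows that any forcing which destroys a Luzin set must make the old reals null.

\begin{prop}
Suppose that a Luzin set $X$ of $V$ is not universally null in an extension $W$. Then, in $W$, the set $R$ is null for every atomless probability measure $\lambda\in V$.
\end{prop}
\begin{proof}
In $W$, choose an atomless probability measure $\nu$ with $\nu^*(X)=1$. In $V$, list a countable dense set as $\{q_j:j\in\omega\}$. Let $U_{j,k}$ be a cylinder containing $q_j$, so long that all cylinders of the same length have $\lambda$-measure at most $2^{-j-k}$. Put $N=\bigcap_k\bigcup_jU_{j,k}$. Every translate of $N$ in $W$ is $\lambda$-null. By Fubini's theorem, $\nu(z+N)=0$ for $\lambda$-almost every $z$. For $z\in R$, however, $X\setminus(z+N)$ is countable, so $\nu(z+N)=1$.
\end{proof}

Finally, the hypothesis $X\notin\UM$ is not necessary for destructibility by other forcings.

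\begin{prop}
It is consistent that a set in $\UN\cap\UM$ is made non-universally-null by an $\omega_1$-preserving forcing.
\end{prop}
\begin{proof}
Let $X$ be a Luzin set in $V$. Let $G$ be $\P$-generic, and let $H\in2^{\omega_1}$ be random over $V[G]$. Then $H$ is also random over $V$. We use $V[H]$ as the ground model.

The expectation of a name for an atomless probability measure is an atomless probability measure in $V$. Hence $X\in\UN$ in $V[H]$. Each Borel automorphism $f$ in $V[H]$ is coded in an intermediate model over which $V[H]$ has a random real. The set $f^{-1}[X]$ consists of reals of that model, so it is meager in $V[H]$. Thus $X\in\UM$ in $V[H]$.

Measure algebras preserve outer measure, so $\mu^*(X)>0$ in $V[G][H]$. By the intermediate model theorem, $V[G][H]$ is a set forcing extension of $V[H]$, and the two models have the same $\omega_1$. Restricting that forcing below a suitable condition completes the proof.
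\end{proof}

\section{Discussion}\label{sec:discussion}

Under $\CH$, the forcing $\P$ preserves all cardinals. Without $\CH$, we have not addressed the preservation of cardinals above $\aleph_1$.

\begin{question}
Does Theorem~\ref{thm:ccc} hold under $\CH$ alone? Does it hold in $\ZFC$ if the bound on the size of the forcing is dropped?
\end{question}

By Theorem~\ref{thm:main}, a model with no destructible universally null set must satisfy $\UN\subseteq\UM$.

\begin{question}
Is it consistent that every universally null set is absolutely universally null?
\end{question}

\begin{question}
Is there a description of the absolutely universally null sets that does not refer to forcing?
\end{question}

\end{document}
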